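\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Clonal Interference and Convergence to a Canonical Equation of Adaptive Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the logistic birth and death model of adaptive dynamics with carrying capacity $K$.  A birth produces a mutation with probability $K^{-\alpha+o(1)}$, and a mutation changes a real-valued trait by a bounded integer multiple of $\sigma_K$, where $\sigma_K\to0$ and $\sigma_K=K^{-\beta+o(1)}$.  When $0\le\beta<\alpha<1$, successful mutations overlap and the classical canonical equation does not apply.  We prove that, on the time scale $(\log K)/\sigma_K^2$, the trait converges to the solution of a different equation.  Its velocity is the product of the selection gradient, the square of the largest favorable step, and an explicit function of $\alpha$ and $\beta$.  For one-dimensional traits, this solves a problem left open by Paul, who treated the limit $\alpha\to1$.
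\end{abstract}

{\small MSC: Primary 92D15; Secondary 60J27, 60F17, 92D25}

\section{Introduction}

A central aim of adaptive dynamics is to predict how fast a heritable trait changes when fitness is determined by competition.  We work with the standard individual-based model for this question \cite{fm04,bbc17}.  Each individual has a trait $x\in\mathbb{R}$.  It gives birth at rate $b(x)$ and dies at rate $d(x)+K^{-1}\sum_j c(x,x_j)$, where the sum runs over the whole population and $K$ is a large parameter.  Let $A_-$ and $A_+$ be positive integers.  For each nonzero integer $h\in[-A_-,A_+]$, the offspring has trait $x+\sigma_Kh$ with probability $u_Km_h(x)$.  Otherwise, it inherits the trait $x$.

We assume that $b$, $d$ and $c$ are nonnegative and bounded, with bounded continuous derivatives of orders one and two, and that $\sum_hm_h\le1$.  We also assume that $b-d$, $c$, $m_{A_+}$ and $m_{-A_-}$ are bounded below by a positive constant.  The equilibrium density and the selection gradient are
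\begin{equation*}
\bar n(x)=\frac{b(x)-d(x)}{c(x,x)},\qquad g(x)=b'(x)-d'(x)-\partial_1c(x,x)\,\bar n(x).
\end{equation*}
At time zero there are $\lfloor K\bar n(x_0)\rfloor$ individuals, all with trait $x_0$.

If mutations are rare enough, each successful mutant takes over before the next one appears.  On the time scale $1/(Ku_K\sigma_K^2)$, the trait then follows the canonical equation
\begin{equation}\label{classical}
\frac{dx}{dt}=\bar n(x)\sum_h m_h(x)\,h\,(hg(x))^+
\end{equation}
of Dieckmann and Law \cite{dl96}.  Champagnat and M\'el\'eard \cite{c06,cm11} proved this by taking successive limits.  Baar, Bovier and Champagnat \cite{bbc17} proved it in a single limit, assuming that $K^{-1/2+\epsilon}\ll\sigma_K\ll1$ and $\exp(-K^\epsilon)\ll u_K\ll\sigma_K^{1+\epsilon}/(K\log K)$ for some $\epsilon>0$.  These conditions allow far less than one mutation per generation in the entire population.  We are interested in populations that produce many.  Throughout the paper, we assume that
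\begin{equation}\label{scaling}
u_K=K^{-\alpha+o(1)},\qquad \sigma_K=K^{-\beta+o(1)},\qquad \sigma_K\to0,\qquad 0\le\beta<\alpha<1.
\end{equation}

The following heuristic suggests what should replace \eqref{classical}.  Suppose $g>0$, and write $A=A_+$ and $\lambda=K\sigma_K$.  A favorable type is safe from extinction once its frequency is well above $1/\lambda$.  Define the height of a type to be $\log_\lambda(\lambda\times\text{frequency})$, so that the threshold has height $0$ and the most abundant type has height $1$.  A type begins to produce surviving mutants when its height reaches
\begin{equation*}
a=\frac{\alpha-\beta}{1-\beta}\in(0,1).
\end{equation*}
If only the largest step matters, the relevant types form an arithmetic progression, which we call a ladder.  Let $t_k$ be the time when the $k$th of them appears, in units of $(\log\lambda)/(\sigma_Kg)$.  The height of type $k-1$ minus that of type $k$ equals $a$ at time $t_k$, and then decreases at rate $A$.  Adding these differences from the newest type back to the most abundant one gives $\sum_{i\le k}(a-A(t_k-t_i))^+=1$.  The equally spaced solution has $t_k-t_{k-1}=\delta/A$, where $\delta\in(0,a)$ is determined by
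\begin{equation}\label{delta}
\sum_{i=0}^\infty(a-i\delta)^+=1.
\end{equation}

Two things stand in the way of a proof.  First, we must follow about $1/\sigma_K$ substitutions, and at each of them the heuristic fails with a probability that is only a negative power of $K$.  Second, a failure can have lasting consequences.  An unusually early mutation with a smaller step starts a second ladder, and two ladders can coexist on the logarithmic scale while moving at the wrong speed.  For example, if $A=2$ and $a>5/6$, then the error-free versions of \eqref{rec1} and \eqref{rec2} below have a solution with two ladders and speed $3/(3a-2)$, whereas one ladder has speed $4/(2a-1)$.  We will show that such states are destroyed much more often than they are created.

The sum in \eqref{delta} is the maximum over $n$ of $na-\delta n(n-1)/2$.  Therefore $V=1/((1-\beta)\delta)$ is given by
\begin{equation}\label{V}
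V=V(\alpha,\beta)=\min\bigg\{\frac{n(n-1)}{2\big(n(\alpha-\beta)-(1-\beta)\big)}:\ n\in\mathbb{N},\ n(\alpha-\beta)>1-\beta\bigg\}.
\end{equation}
Let $x(t)$ be the solution of
\begin{equation}\label{ode}
\frac{dx}{dt}=V\big(A_+^2\,g(x)^+-A_-^2\,g(x)^-\big),\qquad x(0)=x_0.
\end{equation}
Let $N_K(t)$ be the population size at time $t(\log K)/\sigma_K^2$, and let $\mathcal{X}_K(t)$ be the set of traits present at that time.  Our main result is the following.

\begin{theorem}\label{mainth}
Assume that \eqref{scaling} holds and that $g(x_0)\ne0$.  Then for every $T>0$,
\begin{equation}\label{conv}
\sup_{0\le t\le T}\bigg(\max_{x'\in\mathcal{X}_K(t)}|x'-x(t)|+\Big|\frac{N_K(t)}{K}-\bar n(x(t))\Big|\bigg)\to0
\end{equation}
in probability as $K\to\infty$.  Furthermore, there is a constant $D$ such that, with probability tending to one, the diameter of $\mathcal{X}_K(t)$ is at most $D\sigma_K$ for all $t\le T$.
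\end{theorem}

In contrast to \eqref{classical}, equation \eqref{ode} contains neither the density $\bar n$ as a factor nor the probabilities $m_h$.  Only the extreme steps matter, however improbable they are.  The minimum in \eqref{V} is attained at $n$ when $2/(n+1)\le a\le2/n$.  For example, $V(\alpha,0)=1/(2\alpha-1)$ when $\alpha\ge2/3$, and $V(\alpha,0)\sim2/\alpha^2$ as $\alpha\to0$.  Because $\sigma_K$ may tend to zero arbitrarily slowly, the theorem also covers successive limits.

\begin{corollary}\label{maincor}
Let $u_K=K^{-\alpha}$ with $0<\alpha<1$, let $\sigma_K=\sigma$ be constant, and assume $g(x_0)\ne0$.  Let $E_{K,\sigma}$ be the supremum in \eqref{conv}, with $V=V(\alpha,0)$.  Then for all $\eps>0$,
\begin{equation*}
\lim_{\sigma\to0}\limsup_{K\to\infty}P(E_{K,\sigma}>\eps)=0.
\end{equation*}
\end{corollary}

The closest earlier work is that of Paul \cite{paul}.  For steps $\pm1$, he let $K\to\infty$, then $\alpha\to1$, and then $\sigma\to0$, and obtained the equation $dx/dt=g(x)$.  He left the case of general $\alpha\in(0,1)$ for future work.  Corollary \ref{maincor} settles that case, and recovers his equation because $V(\alpha,0)\to1$ as $\alpha\to1$.  Theorem \ref{mainth} goes further, since it takes the limits simultaneously, allows several step sizes, and allows $\sigma_K$ to decay like a power of $K$.  When $\beta>1/2$, the fitness differences are smaller than the fluctuations of the population density, a situation excluded in \cite{bbc17}.  Paul also studied two-dimensional traits as $\alpha\to1$.  We do not treat higher dimensions, steps with a continuous distribution, or initial traits with $g(x_0)=0$.

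The piecewise linear description of heights goes back to Durrett and Mayberry \cite{dm11}.  It was developed for models with competition in \cite{bcs19,cmt21,cks21}, and see \cite{bk26} for a survey.  These papers keep the mutation steps fixed and follow the population for a time of order $\log K$.  The comparison of adjacent types in our heuristic comes from Desai and Fisher \cite{df07} and Schweinsberg \cite{sch17}, whose results correspond to the limit $a\to0$.  Mutation probabilities of order $1/(K\log K)$ are studied in \cite{hgstw}.  For mutation probabilities of order one, Champagnat and Hass \cite{ch23} obtained a canonical equation when the steps are much smaller than $1/K$.  Steps of order $1/\log K$ lead instead to Hamilton--Jacobi equations; see \cite{cmmt26} for a model without competition.

Our treatment of a single type parallels that of Udomchatpitak and Schweinsberg \cite{us24}, who proved that selective sweeps in a Moran model occur as a Poisson process even when unsuccessful mutants are always present.  They change time, compare each type from both sides with branching processes with immigration, and record only when a type first exceeds the establishment threshold by a logarithmic factor.  We use a similar threshold and comparison, although we compare generators and use frequencies, because our population size fluctuates.  In our setting the successful mutants also overlap, so the population never returns to its initial state.  The instability argument in Section \ref{sec:ladders} takes the place of this return.

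Section \ref{sec:rates} computes the transition rates.  Section \ref{sec:structure} states the key lemma and deduces Theorem \ref{mainth} and Corollary \ref{maincor} from it.  The key lemma is proved in Sections \ref{sec:width} to \ref{sec:ladders}.

\section{Transition rates for the frequency process}\label{sec:rates}

From now on we write $u$ and $\sigma$ for $u_K$ and $\sigma_K$.  By symmetry we may assume $g(x_0)>0$, and we write $A=A_+$.  Let
\begin{equation*}
\lambda=K\sigma,\qquad L=\log\lambda,\qquad \mu=u/\sigma.
\end{equation*}
By \eqref{scaling}, we have $L\sim(1-\beta)\log K$ and $\mu=\lambda^{-a+o(1)}$.  Let $N$ be the current population size.  The \emph{level} of individual $i$ is the integer $y_i=(x_i-x_0)/\sigma$, and the \emph{width} of the population is $\max_iy_i-\min_iy_i$.  We write $\av{f}=N^{-1}\sum_if_i$ and $\Var(f)=\av{f^2}-\av{f}^2$.  The mean level is $\bar y$, and the mean trait is $\bar x=x_0+\sigma\bar y$.

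The right-hand side of \eqref{ode} is Lipschitz, so $x(t)$ does not reach a zero of $g$.  Fix $T$, and fix a compact interval $J$ on which $g>0$ and whose interior contains $x([0,T])$.  We introduce a new clock, which reads
\begin{equation}\label{clock}
\frac{\sigma}{L}\int_0^sg(\bar x(s'))\,ds'
\end{equation}
at the original time $s$.  All times refer to this clock unless we say otherwise.  Let $D$ be a large integer, to be chosen in Lemma \ref{width}.  Let $\eps_K=\sigma^{1/2}+K^{-1/4}$ and $T_1=2T\max_Jg/(1-\beta)$.  We stop the process at the first time $\zeta_0$ when one of the following occurs:
\begin{enumerate}
\item[(i)] $\bar x\notin J$;
\item[(ii)] the clock reaches $T_1/\sigma$;
\item[(iii)] the width exceeds $D$;
\item[(iv)] $|N/K-\bar n(\bar x)|>\eps_K$.
\end{enumerate}

Let $(\cF_t)$ be the filtration of the process.  The letters $c$ and $C$, without arguments, denote positive constants that may change from line to line.  We write $o(1)$ for a quantity bounded by a deterministic sequence tending to zero, uniformly over levels, times and realizations.  All estimates are for sufficiently large $K$.

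We write the generator as $L\cL$.  With this convention, if $\Phi\ge0$ and $\cL\Phi\le\gamma\Phi$, then $\lambda^{-\int\gamma\,dt}\Phi$ is a supermartingale.  Suppose each individual carries a number $f_i$, which is copied to its nonmutant offspring.  Let $f_{i,h}$ be the number given to an offspring of $i$ that makes the step $h$.

\begin{lemma}\label{gen}
Let $Z=\av f$.  Suppose that each of $\Phi'$ and $\Phi''$ either vanishes, or keeps its sign and varies by a factor of at most two, on an interval containing $Z$ and its possible values after one event.  Then, before time $\zeta_0$,
\begin{equation}\label{geneq}
\cL\Phi(Z)=\Phi'(Z)\bigg(\av{f\rho}+\frac{\mu}{N}\sum_{i,h}\nu_{i,h}(f_{i,h}-f_i)\bigg)+\frac{\nu}{\lambda}\Phi''(Z)\Var(f),
\end{equation}
where $c\le\nu\le C$, $0\le\nu_{i,h}\le C$ and $\nu_{i,A}\ge c$, with constants that do not depend on $D$.  The numbers $\rho_i$ satisfy
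\begin{equation}\label{rho}
\av\rho=0,\qquad \rho_i-\rho_j=(1+o(1))(y_i-y_j),\qquad \rho_i=y_i-\bar y+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Under $\cL$, all rates are divided by $\sigma g(\bar x)$.  A nonmutant birth from $i$ changes $Z$ by $(f_i-Z)/(N+1)$, and the death of $i$ changes $Z$ by $-(f_i-Z)/(N-1)$.  We regard a mutant birth as a nonmutant birth followed by a further change of $(f_{i,h}-f_i)/(N+1)$.  Apply Taylor's theorem to the first two kinds of change and the mean value theorem to the third.  This gives \eqref{geneq} with $\rho_i=(r(x_i)-\av r)/(\sigma g(\bar x))$, where
\begin{equation*}
r(x)=\frac{N}{N+1}\,b(x)-\frac{N}{N-1}\bigg(d(x)+\frac1K\sum_jc(x,x_j)\bigg).
\end{equation*}
On the convex hull of the traits present, $r'=g(\bar x)+O(D\sigma+\eps_K)$.  This gives the second statement in \eqref{rho}, and the third follows by averaging over $j$.
\end{proof}

One event changes $Z$ by at most $C/K$ times the range of $f$.  For every function $\Phi$ used below, this makes the hypothesis of the lemma immediate.

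Let $F_y$ be the frequency of individuals whose level is at least $y$.  Take $f$ to be the indicator of this set.  By \eqref{rho}, $\av{f\rho}$ is at least $(y-\bar y-o(1))F_y$ and at least $(1-o(1))F_y(1-F_y)$.  Mutations out of the set contribute $O(\mu F_y)$.  Therefore
\begin{equation}\label{genF}
\cL\Phi(F_y)=\Phi'(F_y)(\gamma F_y+I)+\frac\nu\lambda\Phi''(F_y)F_y(1-F_y),
\end{equation}
where, if $F_y>0$ in the case of $\gamma$,
\begin{equation*}
\max\{y-\bar y,\,1-F_y\}-o(1)\le\gamma\le D+1,\qquad c\mu(F_{y-A}-F_y)\le I\le C\mu F_{y-A}.
\end{equation*}
While $F_y$ is small, this is the generator of a branching process with immigration $I$, up to bounded factors in the coefficients.

\section{Structure of the argument}\label{sec:structure}

It is convenient to count, together with the individuals of level at least $y$, those that are about to be produced by mutation.  Let $\mu_*=\mu L$, and define
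\begin{equation*}
W_y=\frac1N\sum_i\mu_*^{\lceil(y-y_i)^+/A\rceil},\qquad H_y=\log_\lambda(\lambda W_y).
\end{equation*}
Then $F_y\le W_y\le1$, $W_{y+1}\le W_y$, and
\begin{equation}\label{ratio}
\mu_*W_{y-A}\le W_y\le F_y+\mu_*W_{y-A}.
\end{equation}
Let $k_1=\lceil2/a\rceil$ and $p=3k_1+10$.  The time when level $y$ becomes established is
\begin{equation*}
\tau_y=\inf\{t:W_y(t)\ge L^p/\lambda\},
\end{equation*}
with $\inf\emptyset=\infty$.  These times are nondecreasing in $y$.  Because $W_y(0)=\mu_*^{\lceil y^+/A\rceil}$, we have $\tau_y=0$ exactly when $y\le y_0$, where $y_0$ is a multiple of $A$ between $0$ and $k_1A$.  For $y>y_0$, we have $H_y(\tau_y)=o(1)$.

\begin{lemma}\label{mainlem}
There exist a choice of $D$ and a stopping time $\zeta\le\zeta_0$ such that the following hold.
\begin{enumerate}
\item With probability tending to one, $\zeta=\zeta_0$ and neither \textup{(iii)} nor \textup{(iv)} occurs at this time.
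\item If $\tau_y\le t<\tau_{y+1}\wedge\zeta$, then $|\bar y(t)-y|\le C$ and $t-\tau_y\le1$.
\item For every $\eps>0$, there is a positive integer $n$ such that
\begin{equation*}
\lim_{K\to\infty}\sup_{y\ge y_0}P\Big(\tau_{y+n+1}<\zeta,\ \Big|\tau_{y+n}-\tau_y-\frac{n\delta}{A^2}\Big|>\eps n\Big)=0.
\end{equation*}
\end{enumerate}
\end{lemma}

Parts 1 and 2 say that the population stays concentrated near the highest established level.  Part 3 says that almost every block of $n$ levels is crossed at the speed predicted by the heuristic.

\begin{proof}[Proof of Theorem \ref{mainth}]
By (i) and part 2 of Lemma \ref{mainlem}, at most $C/\sigma$ positive levels are established before $\zeta$.  Fix $\eps>0$, and divide the levels above $y_0$ into blocks of length $n$.  By part 3 and Markov's inequality, the number of blocks for which the event in part 3 occurs is $o(1/\sigma)$ in probability.  By part 2, crossing any block takes time at most $n$.  Since $\eps$ is arbitrary, it follows that
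\begin{equation*}
\sup_{t<\zeta}\sigma\big|\bar y(t)-A^2t/\delta\big|\to0\quad\mbox{in probability.}
\end{equation*}
Let $X(s)$ be the mean trait at the original time $s(\log K)/\sigma^2$.  By \eqref{clock}, until the process is stopped,
\begin{equation*}
X(s)=x_0+\frac{A^2\log K}{\delta L}\int_0^sg(X(s'))\,ds'+e(s),
\end{equation*}
where $e\to0$ uniformly in probability.  Since $(\log K)/(\delta L)\to V$, Gronwall's inequality shows that $X(s)-x(s)\to0$ uniformly in probability for $s\le T$, until the process is stopped.  Hence, with probability tending to one, (i) does not occur for $s\le T$.  Neither does (ii), by the choice of $T_1$.  The theorem now follows from part 1.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Suppose the conclusion fails.  Then there exist $\sigma^{(j)}\to0$ and an increasing sequence $K_j\ge\exp(1/\sigma^{(j)})$ such that $P(E_{K_j,\sigma^{(j)}}>\eps)$ stays bounded away from zero.  Let $\sigma_{K_j}=\sigma^{(j)}$, and let $\sigma_K=1/\log K$ for all other $K$.  Then \eqref{scaling} holds with $\beta=0$, which contradicts Theorem \ref{mainth}.
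\end{proof}

\section{Bounding the size and the width of the population}\label{sec:width}

\begin{lemma}\label{size}
For each $D$, the probability that \textup{(iv)} occurs at time $\zeta_0$ tends to zero.
\end{lemma}

\begin{proof}
We use the original clock, on which $\zeta_0$ is at most $K^3$.  Let $\Xi=N/K-\bar n(\bar x)$.  The jumps of $\Xi$ have size at most $C/K$ and total rate at most $CK$.  The jumps of $\bar x$ are $O(\sigma/K)$, so the drift of $\Xi$ is $-(N/K)c(\bar x,\bar x)\Xi+O(\sigma)$.  Recall that $\sigma\ll\eps_K$.  If $c_0>0$ is small enough, then the drift of $\exp(\pm c_0K\eps_K\Xi)$ is nonpositive when $\pm\Xi\ge\eps_K/2$, and is at most $CK\exp(c_0K\eps_K^2/2)$ otherwise.  By optional stopping, the probability in question is at most $CK^4\exp(-c_0K\eps_K^2/2)$, which tends to zero.
\end{proof}

\begin{lemma}\label{width}
The constant $D$ can be chosen so that the probability that \textup{(iii)} occurs at time $\zeta_0$ tends to zero.
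\end{lemma}

\begin{proof}
Let $D=12Q$, where $Q$ is a large integer.  In this proof, constants do not depend on $Q$.  Let $\theta=a/(2\max\{A_+,A_-\})$ and $t_*=\theta/48$.  Consider an interval of length $t_*$, which we take to be $[0,t_*]$, at the beginning of which the width is at most $8Q$.  We will show that, except with conditional probability at most $K^{-2}$, the width stays at most $10Q$ up to time $t_*\wedge\zeta_0$, and is at most $8Q$ at time $t_*$ if $t_*<\zeta_0$.  There are at most $K$ such intervals before $\zeta_0$, so this will prove the lemma.

By a family, we mean all descendants of a given set of individuals alive at time $0$.  We need four estimates, in which all processes are stopped at $\zeta_0$.

(a) Let $z_i$ be the level of individual $i$ minus the level of its ancestor at time $0$, and let $f_i=\lambda^{\pm\theta z_i}$.  A mutation multiplies $f_i$ by at most $\lambda^{a/2}$, so Lemma \ref{gen} gives $\cL\av f\le2D\av f$.  Therefore, the probability that $|z_i|>Q$ for some individual by time $t_*$ is at most $CK\lambda^{2Dt_*-\theta Q}=CK\lambda^{-\theta Q/2}$.

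(b) Let $\Phi=\lambda^{-\theta\bar y}$.  By Lemma \ref{gen},
\begin{equation*}
\cL\Phi\le\Phi\big(-(1-o(1))\theta L\Var(y)+C\lambda^{-1}L^2\Var(y)+C\mu L\big)\le\Phi.
\end{equation*}
Therefore, the probability that $\bar y$ falls by $Q$ within time $t_*$ after a given stopping time is at most $\lambda^{t_*-\theta Q}$.

(c) While all members of a family have level at most $\bar y-Q$, its frequency $q$ satisfies $\cL q\le-(Q-1)q$.  The probability that it survives in this condition throughout a given interval of length $t_*/2$ is at most $CK\lambda^{-(Q-1)t_*/2}$.

(d) While all members of a family have level at least $\bar y+Q$, its frequency $q$ is at most $12/13$, because the width is at most $12Q$.  Let $v=\lambda Qq$.  By Lemma \ref{gen},
\begin{equation*}
\cL\Phi(v)=Qv\big(\gamma'\Phi'(v)+\nu'\Phi''(v)\big),
\end{equation*}
where $\gamma'$ and $\nu'$ lie between positive constants.  Let $\Phi_1(v)=1-e^{-kv}$ and $\Phi_2(v)=k/(1+v)$, where $k$ is a large constant.  Then $\cL\Phi_1\le-Qkve^{-kv}\le-cQ\Phi_1$ for $v\le2k$, and $\cL\Phi_2\le-cQ\Phi_2$ for $v\ge k-1$.  The function $\Phi=\min\{\Phi_1,\Phi_2\}$ equals $\Phi_1$ for $v\le k-1$ and $\Phi_2$ for $v\ge2k$.  At any state, $\cL\Phi$ is at most the generator applied to whichever function attains the minimum, so $\cL\Phi\le-cQ\Phi$.  Also, $\Phi\le1$, and $\Phi\ge K^{-2}$ when $q>0$.  The probability that the family survives in this condition throughout $[0,t_*/2]$ is therefore at most $K^2\lambda^{-cQt_*}$.

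Choose $Q$ so that all four bounds are at most $K^{-3}$.  Outside the event in (a), the width stays at most $10Q$.  Now let $w$ be one of the at most nine multiples of $Q$ that lie between the lowest and highest levels at time $0$.  If $\bar y<w$ throughout $[0,t_*/2]$, then by (a) and (d), the descendants of individuals with initial level at least $w+2Q$ die out.  Otherwise, by (b), we have $\bar y\ge w-Q$ throughout $[t_*/2,t_*]$.  Then by (a) and (c), the descendants of individuals with initial level at most $w-3Q$ die out.  Thus, except with probability $CK^{-3}$, one of these two families is extinct at time $t_*$ for every $w$.  The ancestors of the survivors then have levels that differ by less than $6Q$, so the width at time $t_*$ is at most $8Q$.
\end{proof}

We fix this value of $D$, and allow constants to depend on it from now on.

\section{Following a level after time $\tau_y$}\label{sec:after}

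In this section, we show that established levels grow deterministically on the logarithmic scale.  The estimates hold simultaneously for all levels, even for those that were established unusually early.  Let $\eta=L^4/\lambda$ and $\gamma_y=\max\{y-\bar y,1-F_y\}$.

\begin{lemma}\label{omega}
There is a sequence $\eps_K'\to0$ such that, with probability tending to one, for all $|y|\le K$ and all $s\le t<\zeta_0$,
\begin{align}
\log_\lambda\frac{F_y(t)+\eta}{F_y(s)+\eta}&\ge\int_s^t\bigg(\frac{\gamma_yF_y+c\mu(F_{y-A}-F_y)}{F_y+\eta}-\eps_K'\bigg)ds'-\frac2L,\label{lowerF}\\
\log_\lambda\frac{W_y(t)+\eta}{W_y(s)+\eta}&\le\int_s^t\bigg(\frac{(y-\bar y)(W_y-F_{y+1})+DF_{y+1}}{W_y+\eta}+\eps_K'\bigg)ds'+\frac2L.\label{upperW}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{genF} to $\Phi=(F_y+\eta)^{-L^2}$, and apply \eqref{geneq} to $\Phi=(W_y+\eta)^{L^2}$.  In both cases $\Var(f)\le\av f$, so the second-order term is at most $CL^4\Phi/(\lambda\eta)=C\Phi$.  A mutation multiplies the weight of an individual in $W_y$ by at most $1/\mu_*$, so the mutation term for $W_y$ is at most $CW_y/L$.  Using \eqref{rho}, we conclude that $e^{L^2Y}$ is a supermartingale for a suitable $\eps_K'$, where $Y$ is either of the processes
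\begin{equation*}
-\log(F_y+\eta)+L\int_0^\cdot(\mbox{integrand in \eqref{lowerF}}),\qquad \log(W_y+\eta)-L\int_0^\cdot(\mbox{integrand in \eqref{upperW}}).
\end{equation*}
The probability that $Y$ ever rises by $1$ after a given stopping time is therefore at most $e^{-L^2}$.  The process $Y$ is linear between events, and its jumps are $o(1)$.  So if it rises by $2$ over some interval, then it rises by $1$ after time zero or after the time of some event.  The expected number of events before $\zeta_0$ is at most $K^4$, and a union bound completes the proof.
\end{proof}

We define $\zeta$ to be the minimum of $\zeta_0$ and the first time $t$ at which \eqref{lowerF} or \eqref{upperW} fails for some $y$ and $s$.  Part 1 of Lemma \ref{mainlem} follows from Lemmas \ref{size}, \ref{width} and \ref{omega}.  The remaining results of this section hold for every realization, at times before $\zeta$.

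\begin{lemma}\label{lower}
We have $W_y(t)\ge cL^p/\lambda$ whenever $\tau_y\le t<\zeta$.  Also, fix a constant $C_0$, and suppose $\tau_y\le s\le t<\zeta$ and $t\le s+C_0$.  Then the following hold.
\begin{enumerate}
\item If $t\ge s+k_1/L$, then $\log_\lambda(\lambda F_y(t))\ge H_y(s)-o(1)$.
\item We have $H_y(t)\ge H_y(s)+\int_s^t(y-\bar y)^+\,ds'-o(1)$.
\item We have $H_y(t)\ge\min\{1,H_y(s)+t-s\}-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with two consequences of \eqref{lowerF}, valid for any level $j$.

First, if $F_j(s)\ge L^2\eta$, then $F_j(t)\ge cF_j(s)$ for all $t\in[s,\zeta)$.  Indeed, the integrand in \eqref{lowerF} is positive while $\eta\le F_j\le1/2$.  So after any time when $F_j$ crosses below $F_j(s)/2$, it can lose only a constant factor before it crosses back.

Second, suppose that $F_{j-A}\ge z$ throughout $[s,s+1/L]$, where $\mu z\ge L^5\eta$.  Then $F_j\ge\mu z/L^2$ at some time in this interval.  Otherwise, the integrand would be at least $cL^2$, and the right-hand side of \eqref{lowerF} would be of order $L$.  This is impossible because the left-hand side is at most $1$.

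Now suppose $W_y(s)\ge cL^p/\lambda$.  We have $W_y\le\sum_{k<k_1}\mu_*^kF_{y-kA}+\mu_*^{k_1}$ and $\mu_*^{k_1}\le\lambda^{-3/2}$.  Hence $\mu_*^kF_{y-kA}(s)\ge cW_y(s)$ for some $k<k_1$.  The first observation gives $W_y(t)\ge cW_y(s)$ for all $t\ge s$.  Taking $s=\tau_y$ proves the first claim of the lemma.  Applying the two observations $k$ times gives
\begin{equation*}
F_y(t)\ge cL^{-3k_1}W_y(s)\ge L^2\eta\qquad\mbox{for }t\ge s+k_1/L,
\end{equation*}
which proves part 1.

From time $s+k_1/L$ onward, the integrand in \eqref{lowerF} is at least $\gamma_y-o(1)$, where $\gamma_y$ is bounded.  Also, $y-\bar y\le D+k_1A$ after time $\tau_y$, because $W_y>\mu_*^{k_1}$ implies that some individual has level above $y-k_1A$.  So the interval $[s,s+k_1/L]$ contributes $o(1)$ to the integral in part 2, and part 2 follows from $\gamma_y\ge(y-\bar y)^+$.  For part 3, note that $\gamma_y\ge1-1/L$ until $F_y$ reaches $1/L$, and that $F_y\ge c/L$ afterwards.
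\end{proof}

Fix an integer $D'\ge D+k_1A$ such that $\lfloor D'/A\rfloor\ge a/\delta$.  We have just seen that
\begin{equation}\label{behind}
\mbox{if $\tau_y\le t<\zeta$, then every individual has level at least $y-D'$.}
\end{equation}
In the other direction, let $y>y_0$, $t\le\tau_y$ and $t<\zeta$.  Then $F_{y-A}(t)\le\lambda^{a-1+o(1)}$ by \eqref{ratio}.  Since the width is at most $D$, it follows that
\begin{equation}\label{ahead}
\bar y(t)\le y-A-1+o(1)\qquad\mbox{and}\qquad F_{y+D}(t)=0.
\end{equation}
Next, \eqref{ratio} gives $H_{y+A}\ge H_y-a-o(1)$.  By part 3 of Lemma \ref{lower}, for $\theta\in[0,a]$,
\begin{equation}\label{deadline}
\mbox{if $\tau_y\le s<\zeta$ and $H_y(s)\ge a-\theta$, then $\tau_{y+A}\wedge\zeta\le s+\theta+o(1)$.}
\end{equation}
Taking $s=\tau_y$ and $\theta=a$ gives $\tau_{y+1}\wedge\zeta\le\tau_y+1$.  Together with \eqref{behind} and \eqref{ahead}, this proves part 2 of Lemma \ref{mainlem}.

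For $t\ge\tau_y$, define
\begin{equation*}
\ell_y(t)=H_y(\tau_y)+\int_{\tau_y}^t(y-\bar y(s))\,ds.
\end{equation*}

\begin{lemma}\label{formula}
Fix a constant $C_0$.  If $\tau_y\le t<\zeta$ and $t\le\tau_y+C_0$, then
\begin{equation*}
H_y(t)=\max\{\ell_j(t):j\ge y,\ \tau_j\le t\}+o(1).
\end{equation*}
\end{lemma}

\begin{proof}
The lower bound follows from $H_y\ge H_j$ and part 2 of Lemma \ref{lower}.

For the upper bound, let $s$ be the supremum of the times in $[\tau_y,t]$ at which $F_{y+1}>W_y/L$.  Let $s=\tau_y$ if there are no such times.  On $(s,t)$, we have $|y-\bar y|\le D'$ and $W_y\ge L\eta$, so the integrand in \eqref{upperW} equals $y-\bar y+o(1)$.  Therefore
\begin{equation}\label{fromS}
H_y(t)\le H_y(s)+\int_s^t(y-\bar y)\,ds'+o(1).
\end{equation}
If there are no such times, this says that $H_y(t)\le\ell_y(t)+o(1)$.  Otherwise, $H_y(s)\le H_{y+1}(s)+o(1)$, and there are two cases.  If $s<\tau_{y+1}$, then $H_y(s)\le o(1)$, and $\bar y\le y$ on $[\tau_y,s]$ by \eqref{ahead}.  So again $H_y(t)\le\ell_y(t)+o(1)$.  If $s\ge\tau_{y+1}$, then \eqref{fromS} and part 2 of Lemma \ref{lower} give $H_y(t)\le H_{y+1}(t)+o(1)$.

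We now repeat the argument with $y+1$ in place of $y$, and so on.  We may start from the lowest level present at time $t$ if this exceeds $y$, because both then have $H=1$.  By \eqref{behind}, at most $D'+1$ repetitions are needed, so the total error is $o(1)$.
\end{proof}

\section{Following a level until time $\tau_y$}\label{sec:before}

The randomness that remains is in the times $\tau_y$.  For $y>y_0$ with $\tau_y<\zeta$, define
\begin{equation*}
\kappa_y=a-H_{y-A}(\tau_y),
\end{equation*}
which measures how early level $y$ was established.  By \eqref{ratio}, we have $\kappa_y\ge-o(1)$.  We will bound the probability that $\kappa_y$ is positive from both sides, using the comparison \eqref{genF} with branching processes with immigration.

\begin{lemma}\label{rare}
Fix $\theta\in(0,a)$ and a constant $C_0$, and let $y>y_0$.
\begin{enumerate}
\item Let $S$ be a stopping time.  Let $S'$ be the minimum of $\zeta$, $S+C_0$, and the first time from $S$ onward at which $H_{y-A}>a-\theta$.  Then on $\{S<\zeta\}$, for all $v\in(0,1]$,
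\begin{equation*}
P\Big(\max_{S\le t\le S'}\lambda F_y(t)\ge v\,\Big|\,\cF_S\Big)\le\frac Cv\big(\lambda F_y(S)+\lambda^{-\theta+o(1)}\big).
\end{equation*}
\item If $y-C_0\le j\le y$, then on $\{\tau_j<\zeta\}$,
\begin{equation*}
P(\tau_y<\zeta,\ \kappa_y>2\theta\,|\,\cF_{\tau_j})\le C\lambda F_y(\tau_j)+\lambda^{-\theta+o(1)}.
\end{equation*}
The first term on the right vanishes if $j\le y-D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi=1-\exp(-k\lambda F_y)$, where $k$ is a large constant.  While $\lambda F_y\le1$, the second-order term in \eqref{genF} outweighs the term containing $\gamma$.  So before time $S'$ we have $\cL\Phi\le C\lambda\mu F_{y-A}\le\lambda^{-\theta+o(1)}$.  Part 1 follows by optional stopping.

For part 2, suppose $\tau_y<\zeta$ and $\kappa_y>2\theta$.  Then $\tau_y\le\tau_j+C_0$, and Lemma \ref{lower} implies that $H_{y-A}\le a-\theta$ up to time $\tau_y$.  By \eqref{ratio}, we also have $\lambda F_y(\tau_y)\ge1$.  So part 1 applies with $S=\tau_j$ and $v=1$.  The last claim follows from \eqref{ahead} if $j>y_0$, and from the initial condition otherwise.
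\end{proof}

\begin{lemma}\label{kick}
Fix $\theta\in(0,a/2)$, let $y>y_0+A$, and let $S$ be the first time at which $H_{y-A}\ge a-\theta$.  On $\{S<\tau_y\wedge\zeta\}$, with conditional probability at least $\lambda^{-\theta-o(1)}$ given $\cF_S$, either $\zeta\le\tau_y$ or $\kappa_y\ge\theta-o(1)$.
\end{lemma}

\begin{proof}
All probabilities in this proof are conditional on $\cF_S$.  Let $S_1=S+k_1/L$ and $S^*=\tau_y\wedge\zeta$, and let $q=P(S^*\le S_1+L^{-1/2})$.  We have $H_{y-A}(S)=a-\theta+o(1)$, and the integrand in \eqref{upperW} for level $y-A$ is bounded above after time $S$.  So $H_{y-A}$ increases by at most $o(1)$ in time $o(1)$, and it suffices to show that $q\ge\lambda^{-\theta-o(1)}$.  We may assume $q<1/2$.

By part 1 of Lemma \ref{lower}, we have $F_{y-A}-F_y\ge\lambda^{a-1-\theta-o(1)}$ between times $S_1$ and $S^*$.  Therefore, individuals with levels in $[y-A,y)$ produce offspring with step $A$ at total rate at least $L\iota/\sigma$, for a deterministic $\iota=\lambda^{-\theta-o(1)}$.  During $[S_1,S_1+1/L]$, we mark these offspring at random so that marked ones arrive at exactly this rate.  Marks are passed on to nonmutant offspring.  Let $v$ be $\lambda$ times the frequency of marked individuals, so that $v\le2L^p$ up to time $S^*$.  The computation in Lemma \ref{gen}, together with \eqref{ahead}, gives
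\begin{equation*}
\cL\Phi(v)=\Phi'(v)(\gamma v+I)+\nu v\Phi''(v)
\end{equation*}
before time $S^*$.  Here $1\le\gamma\le D+1$ and $c\le\nu\le C$.  The immigration $I$ lies between $c\iota$ and $C\iota$ during $[S_1,S_1+1/L]$, and is zero afterwards.

Let $\Phi_1=\log(1+v/k)$ and $\Phi_2=1-e^{-kv}$, where $k$ is a large constant.  For $v\le2L^p$, we have
\begin{equation*}
\cL\Phi_1\ge\frac{v/2+I}{k+v}\ge\frac{c\,\Phi_1}{\log L}+cI,\qquad \cL\Phi_2\le CI,\qquad \Phi_1\le C(\log L)\Phi_2.
\end{equation*}
Write $\phi(t)$ for the expected value of $\Phi_1$ at time $(S_1+t)\wedge S^*$, and $\psi(t)$ for the contribution to this expectation from the event $\{S_1+t<S^*\}$.  The last two inequalities give $\phi(t)\le C\iota\log L$.  Since $q<1/2$, the first inequality gives, for $1/L\le t\le L^{-1/2}$,
\begin{equation*}
\phi(t)\ge c\iota+\frac{cL}{\log L}\int_0^t\psi(s)\,ds.
\end{equation*}
It follows that $\psi(t)\le C\iota(\log L)^2/\sqrt L$ for some $t\in[1/L,L^{-1/2}]$.  For this $t$,
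\begin{equation*}
c\iota\le\phi(t)\le Cq\log L+o(\iota).
\end{equation*}
Thus $q\ge c\iota/\log L$, as required.
\end{proof}

\section{Following the ladders until only one remains}\label{sec:ladders}

\subsection{Live levels}

Let $c_1=a/(8D'^2)$.  We call a level $y>y_0$ \emph{live} if $\tau_{y+1}>\tau_y+c_1$, and \emph{ordinary} if $\kappa_y\le c_1/2$.  We call a level $y\le y_0$ live if it is a nonnegative multiple of $A$.  Let $R_y$ be the number of live levels in $(y-A,y]$.  We think of $R_y$ as the number of ladders.  It is known at time $\tau_{y+1}$, and $R_{y_0}=1$.

Suppose $j$ is not live and $\ell_j(t)\ge a/2$ for some $t<\zeta$.  We claim that $\tau_{j+1}\le t$ and $\ell_{j+1}(t)\ge\ell_j(t)$.  If $j\le y_0$, this holds because $H_{j+1}(0)=H_j(0)$.  If $j>y_0$, then $t-\tau_j\ge a/(3D')$ by \eqref{behind}, and so
\begin{equation*}
\ell_{j+1}(t)-\ell_j(t)=t-\tau_{j+1}-\int_{\tau_j}^{\tau_{j+1}}(j-\bar y)\,ds+o(1)\ge\frac{a}{3D'}-(1+D')c_1-o(1)>0.
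\end{equation*}
It follows that
\begin{equation}\label{attained}
\mbox{if the maximum in Lemma \ref{formula} is at least $a/2$, it is attained at a live level.}
\end{equation}

Let $M(t)=\int_0^t\bar y(s)\,ds$, and define
\begin{equation*}
B_y=y\tau_y-M(\tau_y)-H_y(\tau_y),\qquad\mbox{so that}\qquad \ell_y(t)=yt-B_y-M(t).
\end{equation*}
Let $\mathcal W(z)$ be the set of live levels in $[z-D',z)$.  The next lemma gives a recursion in which $M$ no longer appears.

\begin{lemma}\label{recursion}
Suppose $y>y_0$ is ordinary and $\tau_{y+1}<\zeta$.  Then $R_{y-1}\ge1$ and $R_y\le R_{y-1}$.  If in addition $y$ is live, then $z=y-A$ is live, we have $H_{z+1}\le a-c_1+o(1)$ up to time $\tau_y$, and
\begin{align}
B_y-B_z&=A\tau_y+a-\kappa_y+o(1),\label{rec1}\\
\max_{j\in\mathcal W(z)}\big\{B_z-B_j-(z-j)\tau_y\big\}&=1-a+\kappa_y+o(1).\label{rec2}
\end{align}
\end{lemma}

\begin{proof}
Let $z=y-A$.  At time $\tau_y$, we have $H_z\ge a-c_1/2$ and $H_y=o(1)$.  By Lemma \ref{formula} and \eqref{attained}, some level in $[z,y)$ is live, so $R_{y-1}\ge1$.

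Now suppose $y$ is live.  Applying \eqref{deadline} to level $z+1$ shows that $H_{z+1}\le a-c_1+o(1)$ up to time $\tau_y$.  Therefore, the maximum that represents $H_z(\tau_y)$ in Lemma \ref{formula} is attained only at $z$.  So $z$ is live, and $\ell_z(\tau_y)=a-\kappa_y+o(1)$.  Since $y$ can be live only if $y-A$ is live, we have $R_y\le R_{y-1}$ in all cases.  Subtracting $\ell_y(\tau_y)=o(1)$ from $\ell_z(\tau_y)$ gives \eqref{rec1}.

By \eqref{behind}, we have $H_{z-D'}(\tau_y)=1$.  The corresponding maximum in Lemma \ref{formula} is attained at a live level.  This level is below $z$, because $H_z(\tau_y)\le a+o(1)$.  Thus $\max_{j\in\mathcal W(z)}\ell_j(\tau_y)=1+o(1)$, and subtracting $\ell_z(\tau_y)$ gives \eqref{rec2}.
\end{proof}

\subsection{The speed of one ladder}

\begin{lemma}\label{single}
There are positive constants $C$ and $\eps_0$ such that the following holds for each $\eps\in(0,\eps_0)$, each $n$, and all sufficiently large $K$.  If $y\ge y_0$, $\tau_{y+n+1}<\zeta$, $R_y\le1$, and $\kappa_j\le\eps$ for $y<j\le y+n$, then
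\begin{equation*}
\Big|\tau_{y+n}-\tau_y-\frac{n\delta}{A^2}\Big|\le C(1+n\eps).
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma \ref{recursion}, we have $R_j=1$ for $y\le j<y+n$.  So the live levels in $(y,y+n)$ form an arithmetic progression with difference $A$.  Let $t_1\le t_2\le\cdots$ be their times of establishment, and let $i_0=\lfloor D'/A\rfloor$.  For $k>i_0+1$, substituting \eqref{rec1} into \eqref{rec2} gives
\begin{equation*}
\max_{1\le i\le i_0}\sum_{l=1}^i\big(a-A(t_k-t_{k-l})\big)=1-a+O(\eps).
\end{equation*}
The summands are nonincreasing in $l$, and the right-hand side is positive if $\eps_0$ is small.  Therefore, using \eqref{delta} and $i_0\delta\ge a$,
\begin{equation}\label{oneladder}
\sum_{l=1}^{i_0}\big(a-A(t_k-t_{k-l})\big)^+=\sum_{l=1}^{i_0}(a-l\delta)^++O(\eps).
\end{equation}
Let $s_k=At_k-k\delta$.  If $s_k$ exceeds all of $s_{k-1},\dots,s_{k-i_0}$ by at least $\theta>0$, then the left-hand side of \eqref{oneladder} is smaller than the sum on the right by at least $\min\{\theta,a-\delta\}$.  If $s_k$ is below all of them by at least $\theta$, then the left-hand side is larger by at least $\theta$.  Hence
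\begin{equation*}
\min_{1\le l\le i_0}s_{k-l}-C\eps\le s_k\le\max_{1\le l\le i_0}s_{k-l}+C\eps.\end{equation*}
By induction, $|s_k-s_1|\le C(1+k\eps)$.  The result follows because $\tau_{j+1}-\tau_j\le1$ for all levels $j$ involved.
\end{proof}

\subsection{Several ladders are unstable}

We now compare two realizations of the process, and use tildes for quantities that refer to the second.  If one ladder is given a small head start in the second realization, then the two cannot both keep all their ladders.

\begin{lemma}\label{unstable}
For each $\theta\in(0,c_1/8)$, there exist an integer $n_1$ and $\eps\in(0,\theta/5)$ such that, for sufficiently large $K$, no level $y^*>y_0+2D'$ and pair of realizations have all of the following properties.
\begin{enumerate}
\item In both realizations, $\tau_{y^*+n_1+1}<\zeta$.  The live levels in $[y^*-2D',y^*+n_1]$ are the same in both.  They are the levels in two or more residue classes modulo $A$, and they include $y^*$.
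\item We have $\tilde B_j=B_j$ for all live $j\in[y^*-2D',y^*)$.
\item We have $\kappa_{y^*}\le\eps$ and $\theta-\eps\le\tilde\kappa_{y^*}\le c_1/2$.  Also, $\kappa_j\le\eps$ and $\tilde\kappa_j\le\eps$ for $y^*<j\le y^*+n_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose such a pair exists.  Let $\Delta_j=\tilde B_j-B_j$ and $\xi_j=\tilde\tau_j-\tau_j$.  For $y=y^*$, the left-hand side of \eqref{rec2} is the same decreasing function of $\tau_y$ in both realizations.  Therefore $\xi_{y^*}\le0$, and then \eqref{rec1} gives $\Delta_{y^*}\le-\theta/2$.

For $\omega\in\mathbb{R}$, call a live level $z$ \emph{$\omega$-low} if
\begin{equation*}
\Delta_z-\Delta_j\le-\omega(z-j)\qquad\mbox{for all }j\in\mathcal W(z).
\end{equation*}
Suppose $z$ is $\omega$-low and $y^*-A<z\le y^*+n_1-A$.  We compare \eqref{rec2} for $y=z+A$ in the two realizations.  The term indexed by $j$ in the second realization is at most the same term in the first, minus $(z-j)(\omega+\xi_{z+A})$.  The two maxima differ by $O(\eps)$.  Therefore, using also \eqref{rec1}, there is a constant $C_1$ such that, with $\omega'=\omega-C_1\eps$,
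\begin{equation}\label{step}
\xi_{z+A}\le-\omega',\qquad \Delta_{z+A}-\Delta_z\le-A\omega'.
\end{equation}
Let $z'$ minimize $\Delta_j+\omega'j$ over the live levels $j\in(z,z+A]$.  By \eqref{step}, we have $\Delta_{z'}\le\Delta_z-\omega'(z'-z)$.  Moreover, $z'$ is $\omega'$-low.  The required inequality holds for $j\in(z,z')$ by minimality, we have just checked it for $j=z$, and it holds for $j<z$ because $z$ is $\omega'$-low.  So the construction can be repeated from $z'$.

Let $\omega_0=\theta/(2D')$.  Given $n_1$, choose $\eps$ so that $C_1\eps(n_1+A)\le\omega_0/4$.  The level $y^*$ is $\omega_0$-low.  Repeating the construction from $y^*$, we reach a level $z_1$ in the interval $(y^*+n_1-2A,\,y^*+n_1-A]$ such that
\begin{equation*}
\Delta_{z_1}\le-\tfrac34\omega_0(n_1-2A),\qquad \xi_{z_1+A}\le0.
\end{equation*}
Next, exchange the two realizations, which changes the signs of $\Delta$ and $\xi$.  By properties 1 and 2, there is a live level in $(y^*-A,y^*)$, and it is $0$-low.  Repeating the construction from this level, we reach a level $z_2$ in the same interval as $z_1$ such that, with the original signs,
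\begin{equation*}
\Delta_{z_2}\ge-\tfrac14\omega_0n_1,\qquad \xi_{z_2+A}\ge-1.
\end{equation*}
Thus $\Delta_{z_2}-\Delta_{z_1}\ge\omega_0(n_1/2-2A)$.

On the other hand, $|\xi_{j+1}-\xi_j|\le1$, so the two bounds on $\xi$ imply that $|\xi_{z_1}|\le C$.  By the definition of $B$, together with \eqref{behind} and \eqref{ahead}, in each realization
\begin{equation*}
B_{z_2}-B_{z_1}=(z_2-z_1)\tau_{z_1}+\int_{\tau_{z_1}}^{\tau_{z_2}}(z_2-\bar y)\,ds+o(1)=(z_2-z_1)\tau_{z_1}+O(1).
\end{equation*}
Hence $|\Delta_{z_2}-\Delta_{z_1}|\le C$, where $C$ does not depend on $n_1$.  This is a contradiction if $n_1$ is large enough.
\end{proof}

\begin{lemma}\label{recovery}
For each $\theta\in(0,c_1/8)$, there is an integer $n_2$ with the following property.  For $y\ge y_0$, let $G$ be the event that $\tau_{y+n_2+1}<\zeta$, all levels in $(y,y+n_2]$ are ordinary, and $R_{y+n_2}=R_y$.  Then, on the event $\{\tau_{y+1}<\zeta,\ R_y\ge2\}$,
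\begin{equation*}
P(G^c\,|\,\cF_{\tau_{y+1}})\ge\lambda^{-2\theta}.
\end{equation*}
\end{lemma}

\begin{proof}
Take $n_1$ and $\eps$ from Lemma \ref{unstable}, and let $n_2=n_1+4D'$.  We condition on $\cF_{\tau_{y+1}}$ throughout, and suppose that $P(G^c)<\lambda^{-2\theta}$.  By Lemma \ref{recursion}, on $G$ the live levels in $(y,y+n_2]$ are exactly those congruent modulo $A$ to a live level in $(y-A,y]$.  Let $y^*$ be such a level in $[y+3D',y+3D'+A)$.  Let $S$ be the minimum of $\zeta$ and the first time at which $H_{y^*-A}\ge a-\theta$.

Let $U$ be the event that $\tau_{y^*}<\zeta$ and $\lambda F_{y^*+1}(\tau_{y^*})>\lambda^{-c_1/3}$.  On $G$, Lemma \ref{recursion} gives $H_{y^*+1-A}\le a-2c_1/3$ up to time $\tau_{y^*}$.  Part 1 of Lemma \ref{rare}, applied from time $\tau_{y^*+1-D}$, therefore gives $P(U\cap G)\le\lambda^{-c_1/3+o(1)}$.  So the event $\mathcal B=G^c\cup U$ has probability at most $2\lambda^{-2\theta}$.  Define
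\begin{equation*}
E_1=\{\tau_{y^*}<\zeta,\ \kappa_{y^*}\le\eps\},\qquad E_2=\{\tau_{y^*}<\zeta,\ \kappa_{y^*}\ge\theta-\eps\}.
\end{equation*}
Part 2 of Lemma \ref{rare} gives $P(E_1)=1-o(1)$.  By Markov's inequality, there is a set of histories up to time $S$, of positive probability, on which
\begin{equation*}
P(\mathcal B\,|\,\cF_S)\le\lambda^{-3\theta/2},\qquad P(E_1\,|\,\cF_S)\ge1/2.
\end{equation*}
On this set we have $S<\tau_{y^*}\wedge\zeta$, because this inequality holds on $E_1$.  So Lemma \ref{kick} gives $P(E_2\,|\,\cF_S)\ge\lambda^{-\theta-o(1)}$.

Let $E$ be the event that no level $j\in(y^*,y^*+n_1]$ has both $\tau_j<\zeta$ and $\kappa_j>\eps$.  Since $F_j\le F_{y^*+1}$ for these $j$, part 2 of Lemma \ref{rare} gives $P(E\,|\,\cF_{\tau_{y^*}})\ge1/2$ on $\{\tau_{y^*}<\zeta\}\setminus U$.  Therefore, on the above set of histories, for $i=1,2$,
\begin{equation*}
P(E_i\cap E\cap G\,|\,\cF_S)\ge\tfrac12P(E_i\,|\,\cF_S)-2P(\mathcal B\,|\,\cF_S)>0.
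\end{equation*}
So there are two realizations that agree up to time $S$, the first in $E_1\cap E\cap G$ and the second in $E_2\cap E\cap G$.  They have properties 1 and 3 of Lemma \ref{unstable}.  For live $j\in[y^*-2D',y^*)$, \eqref{deadline} gives
\begin{equation*}
\tau_j<\tau_{y^*}-c_1\le S+\theta-c_1+o(1)<S.
\end{equation*}
Hence $B_j$ is determined by the common history, and property 2 holds as well.  This contradicts Lemma \ref{unstable}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mainlem}]
Parts 1 and 2 were proved in Section \ref{sec:after}.  To prove part 3, let
\begin{equation*}
q_y=P(\tau_{y+1}<\zeta,\ R_y\ge2).
\end{equation*}
By Lemma \ref{rare}, the probability that a given level is established before $\zeta$ and is not ordinary is at most $\lambda^{-c_1/5}$.  Let $\theta=c_1/(20A)$, take $n_2$ from Lemma \ref{recovery}, and let $n_3=An_2$.

Recall that $R_y\le A$, and that $R$ cannot increase at an ordinary level.  Apply Lemma \ref{recovery} up to $A$ times in succession, starting on the event $\{\tau_{y+1}<\zeta,\ R_y\ge2\}$.  With conditional probability at least $\lambda^{-2A\theta}=\lambda^{-c_1/10}$, either $\tau_{y+n_3+1}\ge\zeta$, or some level in $(y,y+n_3]$ is not ordinary, or $R_{y+n_3}\le1$.  Therefore
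\begin{equation*}
q_{y+n_3}\le(1-\lambda^{-c_1/10})\,q_y+n_3\lambda^{-c_1/5}.
\end{equation*}
Since $R_{y_0}=1$, we also have $q_y\le n_3\lambda^{-c_1/5}$ for $y_0\le y\le y_0+n_3$.  By induction,
\begin{equation*}
\sup_{y\ge y_0}q_y\le n_3\lambda^{-c_1/10}\to0.
\end{equation*}

Now fix $\eps>0$.  Choose $\eps'\in(0,\eps_0)$ and $n$ such that $C(1+n\eps')\le\eps n$, where $C$ and $\eps_0$ come from Lemma \ref{single}.  By that lemma, the event in part 3 of Lemma \ref{mainlem} can occur only if $R_y\ge2$ or $\kappa_j>\eps'$ for some $j\in(y,y+n]$.  By Lemma \ref{rare}, its probability is at most $q_y+n\lambda^{-\eps'/2+o(1)}$, which tends to zero uniformly in $y$.
\end{proof}

\end{document}
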